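\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cuts}{{\mathcal C}_\Gamma}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Loop-tree duality without dual propagators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We write any $l$-loop Feynman graph as a sum with one term per spanning tree, in which $l$ lines are on shell and every other line is an ordinary Feynman, retarded or advanced propagator. The identity holds pointwise in position space and therefore on arbitrary backgrounds. In Minkowski space each term is Lorentz invariant and, for generic masses, admits its own contour deformation. We classify all identities of this kind. Ours have the fewest terms, and the number of Feynman propagators in the trees is always distributed according to the Tutte polynomial.
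\end{abstract}

\maketitle

\section{Introduction}

Feynman's tree theorem \cite{Feynman} expresses a loop graph through graphs with on-shell lines. Its uncut lines are ordinary propagators, but many of its terms have more cuts than loops and fall apart into several trees. Loop-tree duality keeps only connected trees, with $l$ cuts at $l$ loops. The price, identified at one loop by Catani et al.\ \cite{Catani}, is a new $i\delta$-prescription for the uncut lines. Runkel, Sz\H{o}r, Vesga and Weinzierl \cite{Runkel} determined it for all $l$. Their dual propagator is
\begin{equation}
\label{old}
 \frac{i}{k_j^2-m_j^2+is_j\delta},
 \qquad
 s_j=1-E_j\sum_a\frac{c^a_j}{E_a},
\end{equation}
where $a$ runs over the cut lines and $c^a_j\in\{0,\pm1\}$ is the coefficient of $k_a$ in $k_j$.

This prescription refers to a Lorentz frame, and its derivation needs translation invariance in time. Beyond one loop it can also change sign along the surface on which the propagator is singular, which obstructs a contour deformation for a single tree. Such sign changes were already noted by Bierenbaum et al.\ \cite{Bierenbaum}. They removed them at two and three loops by admitting extra cuts, and observed that at two loops these cuts can be absorbed into a signed combination of advanced, retarded and Feynman propagators.

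Later work brought the sum down to one term per spanning tree \cite{Capatti19,Aguilera}. Recently R\'{\i}os-S\'anchez and Rodrigo \cite{Rios} matched spanning-tree representations with the regular triangulations of the scattering facet of the cosmological polytope \cite{ABP}. In these works the prescription is inherited from the complex energies $(\vec k^2+m^2-i\delta)^{1/2}$, which is equivalent to eq.~(\ref{old}). Its sign changes are avoided by adding up all trees before integrating, or by passing to causal representations, which are no longer sums of trees \cite{Capatti20,Capatti22}.

In this letter we show that dual propagators are not needed at any loop order. One term per spanning tree suffices, with a Feynman, retarded or advanced propagator on each uncut line. The type of each line can be read off from an integer, see eq.~(\ref{integer_rule}). The identity uses nothing but time ordering, so it holds in curved space-time and in external fields as well. We then give a necessary and sufficient condition for an arbitrary combination of cut signs, weights and prescriptions to reproduce the loop graph. The formula of \cite{Runkel} is one solution of this condition.

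Several ingredients have a history. Fixing the signs of the cuts by splitting the times is Gaudin's method for Matsubara sums \cite{Gaudin}. Unequal infinitesimals appear in \cite{Baadsgaard,Runkel}, and Fourier transforms of cones in \cite{Capatti22}. Caron-Huot \cite{CaronHuot} obtained trees of retarded propagators for response functions, from which time-ordered amplitudes are reached by analytic continuation; we treat the time-ordered graph directly. A tree theorem and a loop-tree duality for the cosmological wavefunction are discussed in \cite{Agui}. Our combinatorial tool is a case of the Lawrence--Varchenko decomposition \cite{Varchenko,Lawrence}, for which we include a short proof.

\section{Notation}

Let $\Gamma$ be a connected graph with $l$ loops, vertices $v_0,\dots,v_r$ and $N=r+l$ oriented internal edges, labelled $1,\dots,N$. We call $v_0$ the root. Edges with both ends at the same vertex factor out, and we assume that there are none. As in \cite{Runkel}, $\cuts$ is the collection of all sets $\sigma$ of $l$ edges whose removal leaves a spanning tree. Edges $a\in\sigma$ are called cut lines and edges $j\notin\sigma$ tree lines.

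An oriented cycle is recorded as a vector $c\in\{0,\pm1\}^N$. A cut line $a$ closes a unique cycle $c^a$ with the tree, which we orient so that $c^a_a=1$. For $g\in{\mathbb R}^N$ we put
\begin{equation}
 g^\sigma=g-\sum_{a\in\sigma}g_a\,c^a .
\end{equation}
This is the flow $g$ rerouted through the tree. It vanishes on the cut lines, and for all $u\in{\mathbb R}^N$
\begin{equation}
\label{pairing}
 g\cdot u=\sum_{a\in\sigma}g_a\,(c^a\cdot u)+\sum_{j\notin\sigma}g^\sigma_j\,u_j .
\end{equation}

We give each vertex a time, and write $u_j$ for the time at the end of edge $j$ minus the time at its start. With two arbitrary quantities $W_j^+$ and $W_j^-$ we define
\begin{align}
\label{FRA}
 F_j&=\theta(u_j)\,W_j^++\theta(-u_j)\,W_j^-,\nonumber\\
 R_j&=F_j-W_j^-=\theta(u_j)\,(W_j^+-W_j^-),\\
 A_j&=F_j-W_j^+=-\theta(-u_j)\,(W_j^+-W_j^-).\nonumber
\end{align}
If $W_j^\pm$ are the two Wightman functions of a free field, these are its Feynman, retarded and advanced propagators.

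In Minkowski space we write $k_j=(E_j,\vec k_j)$ and $\omega_j=(\vec k_j^2+m_j^2)^{1/2}>0$. At fixed spatial momenta
\begin{equation}
\label{flat}
 W_j^\pm=\frac{e^{\mp i\omega_ju_j}}{2\omega_j}.
\end{equation}
Each quantity above is then the Fourier integral $\int\frac{dE_j}{2\pi}e^{-iE_ju_j}$ of its momentum-space version. For $W_j^\pm$ this is the on-shell measure on the forward or backward hyperboloid. For $F_j$, $R_j$ and $A_j$ it is $i/(k_j^2-m_j^2+is_j\delta)$ with $\delta\to0^+$ and
\begin{equation}
\label{s_values}
 s_j=1\;\;(F),\qquad s_j=E_j\;\;(R),\qquad s_j=-E_j\;\;(A).
\end{equation}

\section{Loop-tree duality}

We make two choices. The first is a vector $\tau\in{\mathbb R}^N$ with $c\cdot\tau\neq0$ for every cycle, for instance $\tau_j=2^j$. It assigns to each cut line the sign
\begin{equation}
\label{alpha}
 \alpha_a=\sgn(c^a\cdot\tau).
\end{equation}
The second is a pair of positive numbers $\eps_j^\pm$ for each edge. It assigns to each tree line the number
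\begin{equation}
 x_j=\sum_{a\in\sigma}c^a_j\,\alpha_a\,\eps_a^{\alpha_a}
\end{equation}
and the propagator
\begin{equation}
\label{rule}
 G_j=\begin{cases}
 A_j, & x_j>\eps_j^+,\\
 F_j, & -\eps_j^-<x_j<\eps_j^+,\\
 R_j, & x_j<-\eps_j^-.
 \end{cases}
\end{equation}
We require $\eps$ to be generic: $x_j$ differs from $\eps_j^+$ and from $-\eps_j^-$ for all $\sigma$, all $j\notin\sigma$ and all $2^l$ values of the signs $\alpha_a$. Note that $\alpha_a$ and the type of $G_j$ depend on $\sigma$, but not on times, momenta or masses.

\begin{theorem}
\label{thm_position}
For distinct vertex times and arbitrary $W_j^\pm$,
\begin{equation}
\label{main}
 \prod_{j=1}^N F_j=\sum_{\sigma\in\cuts}\;\prod_{a\in\sigma}W_a^{\alpha_a}\prod_{j\notin\sigma}G_j .
\end{equation}
The same equation holds for every $u\in{\mathbb R}^N$ with non-zero entries such that $\sgn(c\cdot u)=\sgn(c\cdot\tau)$ for all cycles.
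\end{theorem}

\begin{proof}
We first establish an identity for step functions, in which edges with both ends at one vertex are allowed. Let $g,u\in{\mathbb R}^N$ have non-zero entries. Assume that $g_j^\sigma\neq0$ for all $\sigma$ and all $j\notin\sigma$, and that $c\cdot u\neq0$ for all cycles. We claim that
\begin{align}
\label{LV}
 \prod_{j=1}^N\theta(g_ju_j)
 =&\sum_{\sigma\in\cuts}\;\prod_{a\in\sigma}\theta\big(g_a\,c^a\cdot u\big)\nonumber\\
 &\times\prod_{j\notin\sigma}\big[\theta(g_ju_j)-\theta(-g_jg_j^\sigma)\big].
\end{align}
We use induction on the number of vertices. For one vertex all edges are cut and $c^a\cdot u=u_a$, so the two sides coincide.

For $r\ge1$ we let $u$ vary over an $r$-dimensional affine space by adding arbitrary differences of vertex times. This keeps all $c\cdot u$ fixed. The difference $\Delta$ of the two sides can change only across a hyperplane $u_e=0$, where $e$ joins two different vertices. These hyperplanes are distinct: two of them are parallel only if their edges form a cycle $c$, and then $c\cdot u\neq0$ separates them.

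Cross $u_e=0$ at a point on no other hyperplane, in the direction of increasing $g_eu_e$. The left-hand side jumps by $\prod_{j\neq e}\theta(g_ju_j)$. On the right, the terms with $e\in\sigma$ do not change, and in the other terms the bracket of $e$ jumps by one. These other terms correspond to the spanning trees of the contracted graph $\Gamma/e$. The contraction does not alter $c^a_j$ or $g_j^\sigma$ for $j\neq e$. Since $u_e=0$, it does not alter the sums of $u$ around cycles either. The jump of $\Delta$ is therefore the corresponding difference for $\Gamma/e$, which vanishes by induction. Hence $\Delta$ is constant.

The bracket of a tree line is non-zero only if $g_j^\sigma u_j>0$. By eq.~(\ref{pairing}), every non-zero term on the right has $g\cdot u>0$. The same is true of the left-hand side. But $g\cdot u$ also takes negative values, because for any $\sigma$ the $u_j$ with $j\notin\sigma$ are coordinates on the affine space and $g_j^\sigma\neq0$. Thus $\Delta=0$, which proves eq.~(\ref{LV}).

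Now let $u$ be as in the second statement. Fix signs $o_1,\dots,o_N$ and take $g_j=o_j\eps_j^{o_j}$. The genericity of $\eps$ ensures $g_j^\sigma\neq0$. We compare the coefficients of $\prod_jW_j^{o_j}$ in eq.~(\ref{main}). On the left the coefficient is $\prod_j\theta(g_ju_j)$. On the right, $\sigma$ contributes only if $o_a=\alpha_a$ for all $a\in\sigma$, and this is the first product in eq.~(\ref{LV}). In that case $g_j^\sigma=o_j\eps_j^{o_j}-x_j$. So $g_jg_j^\sigma<0$ exactly when $o_j=+$ and $G_j=A_j$, or when $o_j=-$ and $G_j=R_j$. By eq.~(\ref{FRA}), the bracket in eq.~(\ref{LV}) is therefore the coefficient of $W_j^{o_j}$ in $G_j$. This proves the second statement.

For the first statement we apply the second to $u+\lambda\tau$, with $\lambda>0$ so small that no $u_j$ changes sign.
\end{proof}

One choice of $\eps$ gives a particularly simple rule. Let $b$ be the flow which carries the amount $1/(r+1)$ from each of $v_1,\dots,v_r$ to the root along some fixed spanning tree, and put $\eps_j^\pm=1\pm b_j>0$. Reversing an edge exchanges $W^+$ with $W^-$, $R$ with $A$ and $\eps^+$ with $\eps^-$. In each term we may therefore orient the tree lines towards the root, so that $0<b_j^\sigma<1$. Define the integer
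\begin{equation}
 n_j=\sum_{a\in\sigma}c^a_j\,\alpha_a ,
\end{equation}
the net number of positive-energy cut quanta flowing through line $j$ towards the root. Then
\begin{equation*}
 x_j-\eps_j^+=n_j-1-b_j^\sigma,\qquad x_j+\eps_j^-=n_j+1-b_j^\sigma .
\end{equation*}
This choice is thus generic, and eq.~(\ref{rule}) becomes
\begin{equation}
\label{integer_rule}
 G_j=\begin{cases}
 A_j, & n_j\ge2,\\
 F_j, & n_j=0\text{ or }1,\\
 R_j, & n_j\le-1.
 \end{cases}
\end{equation}

We now pass to momentum space and include numerators. We let an independent external energy flow through each of the vertices $v_1,\dots,v_r$, and keep the coefficients of the numerator fixed when these energies vary.

\begin{theorem}
\label{thm_momentum}
Fix the spatial momenta. Let $P_\Gamma$ be a polynomial in the loop momenta $k_1,\dots,k_l$ for which the integral below converges absolutely when $\delta>0$. As $\delta\to0^+$, in the sense of distributions in the external energies,
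\begin{align}
\label{momentum}
 &\int\frac{dE_1\cdots dE_l}{(2\pi)^l}\,\frac{P_\Gamma}{\prod_{j=1}^N(k_j^2-m_j^2+i\delta)}\\
 &=(-i)^l\sum_{\sigma\in\cuts}\Big(\prod_{a\in\sigma}\frac1{2\omega_a}\Big)
 \frac{P_\Gamma}{\prod_{j\notin\sigma}(k_j^2-m_j^2+is_j\delta)}.\nonumber
\end{align}
In each term $E_a=\alpha_a\omega_a$ for $a\in\sigma$, and $s_j$ is given by eqs.~(\ref{s_values}) and (\ref{rule}).
\end{theorem}

\begin{proof}
Set the time of the root to zero, and let $\varphi(t)$ be a smooth function of the other $r$ times with compact support. Use eq.~(\ref{flat}) with $\omega_j$ replaced by $(\omega_j^2-i\delta)^{1/2}$. For $\rho\in{\mathbb R}^N$ define
\begin{align}
 J(\rho)&=\int d^rt\,\varphi(t)\prod_jF_j(u_j+\rho_j)\\
 &=\int\frac{d^NE}{(2\pi)^N}\,\hat\varphi(p)\,e^{-i\rho\cdot E}\prod_j\frac{i}{k_j^2-m_j^2+i\delta}.\nonumber
\end{align}
Here the external energies $p$ are defined by $p\cdot t=E\cdot u$, and $\hat\varphi(p)=\int d^rt\,\varphi(t)e^{-ip\cdot t}$. The measure $d^NE$ equals $d^rp\,dE_1\cdots dE_l$.

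The operator $P_\Gamma(i\partial/\partial\rho)$ inserts the numerator. The resulting integral converges absolutely, since a shift of $p$ changes the modulus of each denominator at most by a factor polynomial in the shift. It is therefore continuous in $\rho$. At $\rho=0$ it is $i^N$ times the left-hand side of eq.~(\ref{momentum}), tested against $\hat\varphi/(2\pi)^r$.

Let $U$ be the open cone on which $\sgn(c\cdot\rho)=\sgn(c\cdot\tau)$ for all cycles. On $U$, theorem~\ref{thm_position} gives $J=\sum_\sigma J_\sigma$. In $J_\sigma$ we take the arguments $u_j+\rho_j$ of the tree lines as integration variables. Then $\rho$ occurs only in $\varphi$ and in the smooth functions $W_a^{\alpha_a}$. Hence $J_\sigma$ is smooth in $\rho$, and its derivatives are jointly continuous in $\rho$ and $\delta\ge0$. We may thus apply $P_\Gamma(i\partial/\partial\rho)$, let $\rho\to0$ inside $U$, and then let $\delta\to0$.

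At $\delta=0$ we insert the Fourier representations of $W_a^{\alpha_a}$ and $G_j$ into $J_\sigma$. Their product is a tensor product of distributions in the $N$ energies. The cut lines set $E_a=\alpha_a\omega_a$ and give $1/(2\omega_a)$, and the derivatives insert $P_\Gamma$. Dividing by $i^N$ yields eq.~(\ref{momentum}).
\end{proof}

Integrating eq.~(\ref{momentum}) over the spatial loop momenta gives one phase space integral per spanning tree. The measure and the propagators of each term are invariant under proper orthochronous Lorentz transformations, and no reference vector occurs.

The proof also covers raised propagators. For the power $\nu_j$ we replace $W_j^\pm$ by $(\partial/\partial m_j^2)^{\nu_j-1}W_j^\pm/(\nu_j-1)!$, and the rule for $G_j$ stays the same. If the energy integral does not converge absolutely, eq.~(\ref{momentum}) remains true with the left-hand side defined by the limit $\rho\to0$ inside $U$.

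In practice the external momenta are fixed, and one deforms the spatial integration contour. For generic masses this can be done for each tree separately.

\begin{theorem}
\label{thm_contour}
Fix real external momenta. For all positive masses outside a set of measure zero, every term of eq.~(\ref{momentum}) has the following properties.

(i) Its limit $\delta\to0^+$ exists as a distribution in the spatial loop momenta. Its integral against a smooth function with compact support is smooth in the external energies near their given values.

(ii) There is a smooth real vector field $\kappa$ on its phase space such that, for every tree line $j$, we have $s_j\,\kappa\cdot\nabla k_j^2>0$ wherever $k_j^2=m_j^2$.
\end{theorem}

\begin{proof}
Fix $\sigma$ and the masses of the cut lines. For any set $B$ of tree lines, $(k_j^2)_{j\in B}$ is a smooth map on phase space which does not depend on the masses of the tree lines. By Sard's theorem almost every $(m_j^2)_{j\in B}$ is a regular value. There are finitely many $\sigma$ and $B$. So, by Fubini's theorem, for almost all masses the denominators vanishing at any given point have linearly independent gradients there.

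At such a point the lines concerned have $|E_j|\ge m_j$, so by eq.~(\ref{s_values}) their $s_j$ have constant sign nearby. The functions $y_j=(k_j^2-m_j^2)/|s_j|$ of these lines are part of a local coordinate system, which depends smoothly on the external energies. In these coordinates the term is a smooth function times the tensor product $\prod_j(y_j+i\delta\sgn s_j)^{-1}$. A partition of unity gives (i).

In a small neighbourhood of the point, $\sum_j\sgn(s_j)\,\partial/\partial y_j$ satisfies the inequalities in (ii). They are preserved by convex combinations, so a partition of unity gives (ii).
\end{proof}

On any compact region and for small $\lambda>0$, the contour $\vec k+i\lambda\kappa$ passes every pole of the given tree on the prescribed side. No cancellation against other trees is required.

The prescription in eq.~(\ref{old}) does not allow this. Take the two-loop sunrise graph in at least three dimensions, with equal masses $m$ and $k_1+k_2+k_3=(6m,\vec0)$. Cut lines $1$ and $2$ with $E_1=E_2=\omega$. For each $\omega\ge7m/2$ we can choose the angle between $\vec k_1$ and $\vec k_2$ so that $k_3^2=m^2$. Along this curve eq.~(\ref{old}) gives
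\begin{equation}
 s_3=\frac{12m}{\omega}-3,
\end{equation}
which changes sign at $\omega=4m$. The surface $k_3^2=m^2$ is smooth there, because lines $1$ and $3$ have different speeds. No continuous vector field transverse to the surface can have the required sign on both sides of this point. The obstruction persists under small changes of the masses.

Theorem~\ref{thm_contour} is local in phase space. It does not address ultraviolet or infrared divergences, and it does not cover special mass values, such as equal masses on both sides of a self-energy insertion. Theorems~\ref{thm_position} and \ref{thm_momentum} need no genericity of the masses.

\section{Classification}

A {\it decorated tree} $\gamma$ consists of a set $\sigma\in\cuts$, an arbitrary sign $\alpha_a$ for each cut line, and an arbitrary choice $G_j\in\{F_j,R_j,A_j\}$ for each tree line. We ask for which real weights $S_\gamma$ the identity
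\begin{equation}
\label{general}
 \prod_{j=1}^NF_j=\sum_\gamma S_\gamma\prod_{a\in\sigma}W_a^{\alpha_a}\prod_{j\notin\sigma}G_j
\end{equation}
holds. If it holds for all distinct times and all $W_j^\pm$, we call $S$ a {\it duality}.

This covers every prescription which, at fixed spatial momenta, assigns a side to each of the poles $E_j=\pm\omega_j$ independently of the external energies. There are four such assignments. The fourth is the anti-Feynman propagator $R_j+A_j-F_j$, and principal values are averages of the four.

The answer is geometric. Let $\partial_j\in{\mathbb R}^r$ be the unit vector of the initial vertex of edge $j$ minus that of its final vertex, with the component of the root omitted. Let ${\bf e}_j$ be the unit vectors of ${\mathbb R}^N$, and put
\begin{equation}
 w_j^\pm=({\bf e}_j,\pm\partial_j)\in{\mathbb R}^{N+r}.
\end{equation}
These $2N$ vectors generate the cone $K$ over the scattering facet \cite{ABP}, which is also known as the Lawrence polytope of $\Gamma$. For a cut line $a$,
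\begin{equation}
\label{exchange}
 w_a^{-\alpha_a}=w_a^{\alpha_a}+\alpha_a\sum_{j\notin\sigma}c^a_j\,(w_j^+-w_j^-).
\end{equation}
Hence the $N+r$ vectors $w_a^{\alpha_a}$ ($a\in\sigma$) and $w_j^\pm$ ($j\notin\sigma$) form a basis of the lattice $\Lambda$ generated by all the $w_j^\pm$. Let $\lambda_a$ and $\lambda_j^\pm$ be the coordinates in this basis. We define the half-open simplicial cone $K_\gamma$ by requiring all coordinates to be non-negative, and in addition
\begin{equation}
 \lambda_j^+>0\;\text{ if }G_j=R_j,\qquad\lambda_j^->0\;\text{ if }G_j=A_j.
\end{equation}
We write $[C]$ for the indicator function of a set $C$.

\begin{theorem}
\label{thm_classification}
The following statements are equivalent.

(a) $S$ is a duality.

(b) Eq.~(\ref{general}) holds in Minkowski space, for all distinct times, at one set of energies $\omega_j$ which are linearly independent over ${\mathbb Q}$.

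(c) $[K]=\sum_\gamma S_\gamma[K_\gamma]$ at every point of ${\mathbb R}^{N+r}$.
\end{theorem}

By Fourier transformation, (b) is the statement that the momentum-space formula holds at one generic set of spatial momenta, as a distribution in the external energies.

\begin{proof}
Clearly (a) implies (b). Conversely, for a fixed ordering of the times, the two sides in (b) are linear combinations of the exponentials $\exp(-i\sum_jo_j\omega_ju_j)$ with $o_j=\pm$. Suppose that two sign vectors differ on an edge. Then the coefficients of the time of one of its ends differ by a non-trivial integer combination of the $\omega_j$. The exponentials are therefore linearly independent, and comparing coefficients gives (a).

To relate (a) and (c), let $y\in{\mathbb R}^N$, let $t\in{\mathbb R}^r$ be the vertex times with the root at time zero, and put $z_j^\pm=w_j^\pm\cdot(y,t)=y_j\mp u_j$. We set $\theta(0)=1$. For $u_j\neq0$ the substitution $W_j^\pm=\theta(z_j^\pm)$ gives
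\begin{align}
\label{substitution}
 F_j&=\theta(z_j^+)\,\theta(z_j^-),\nonumber\\
 R_j&=\big(\theta(z_j^+)-1\big)\,\theta(z_j^-),\\
 A_j&=\theta(z_j^+)\,\big(\theta(z_j^-)-1\big).\nonumber
\end{align}
Let $\Phi_\gamma(y,t)$ be the term of $\gamma$ in eq.~(\ref{general}) written with these expressions, and let
\begin{equation}
 \Phi=\prod_j\theta(z_j^+)\,\theta(z_j^-)-\sum_\gamma S_\gamma\Phi_\gamma .
\end{equation}
For $u_j\neq0$ the two functions $\theta(y_j\mp u_j)$ of $y_j$ are linearly independent. Thus (a) holds if and only if $\Phi=0$ for all $y$ and all distinct times.

Moreover, if $\Phi$ vanishes almost everywhere, it vanishes everywhere. Indeed, at any point we may raise all $y_j$ slightly. This changes no step function and makes all $z_j^\pm$ non-zero, so $\Phi$ is constant near the new point. Hence (a) is equivalent to $\Phi\equiv0$.

For a closed convex cone $C$, let $C^*$ be the cone of linear forms which are non-negative on $C$. We use the fact that $[C]\mapsto[C^*]$ extends to a linear map on the span of the indicator functions of such cones (\cite{Barvinok}, theorem IV.1.5). Since $C^{**}=C$, this map is an involution. It sends the cone generated by any subset of the $w_j^\pm$ to the product of the corresponding $\theta(z_j^\pm)$.

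Now write each condition $\lambda>0$ in $K_\gamma$ as $[\lambda\ge0]-[\lambda=0]$. Comparison with eq.~(\ref{substitution}) shows that $[K_\gamma]$ is sent to $\Phi_\gamma$. Therefore $[K]-\sum_\gamma S_\gamma[K_\gamma]$ is sent to $\Phi$, and one vanishes if and only if the other does.
\end{proof}

A triangulation of the scattering facet fixes the rational function \cite{Rios}. Theorem~\ref{thm_classification} shows that the $i\delta$-prescription is exactly the remaining information, namely how the common faces are shared among the simplices.

To state the consequences, let $n_F(\gamma)$ be the number of Feynman propagators in $\gamma$ and $T_\Gamma(x,y)$ the Tutte polynomial. We also write
\begin{equation}
 Q_{\sigma\alpha}=\prod_{a\in\sigma}\frac1{\omega_a}\prod_{j\notin\sigma}\frac1{\omega_j^2-E_j^2}\bigg|_{E_a=\alpha_a\omega_a}
\end{equation}
for the scalar dual integrand without any prescription. It is a rational function of the $\omega_j$ and the $r$ external energies.

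\begin{theorem}
\label{thm_consequences}
(i) In every duality, the weights belonging to each spanning tree add up to one. A duality therefore has at least $|\cuts|$ terms. Those with exactly $|\cuts|$ terms are the partitions of $K$ into cones $K_\gamma$.

(ii) Every duality satisfies
\begin{equation}
\label{tutte}
 \sum_\gamma S_\gamma\,x^{n_F(\gamma)}=T_\Gamma(x,1).
\end{equation}

(iii) Let $S_{\sigma\alpha}$ be numbers for which $\sum S_{\sigma\alpha}Q_{\sigma\alpha}$ is the same rational function as for the signs in eq.~(\ref{alpha}). Then these weights, with the propagators of eq.~(\ref{rule}) for any generic $\eps$, form a duality.
\end{theorem}

\begin{proof}
(i) Fix $\sigma$ and set $W_a^\pm=1$ for $a\in\sigma$, so that $F_a=1$ and $R_a=A_a=0$. Both sides of eq.~(\ref{general}) become multilinear polynomials in the $r$ step functions $\theta(u_j)$ with $j\notin\sigma$, and these take all $2^r$ values. A term belonging to another spanning tree cuts one of the lines $j\notin\sigma$, so it does not contain the product of all $r$ step functions. In each of $F_j$, $R_j$ and $A_j$ the coefficient of $\theta(u_j)$ is $W_j^+-W_j^-$. Comparing the coefficients of the full product shows that the weights of $\sigma$ add up to one. With exactly $|\cuts|$ terms all weights equal one, and (c) describes a partition. Conversely, a partition is a duality with unit weights, so it has one term per tree.

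(ii) Sum $q^h$ over the points of $\Lambda$ on both sides of (c), where $h$ is the sum of the first $N$ components. Each $w_j^\pm$ has $h=1$, and the generators of $K_\gamma$ are a basis of $\Lambda$. So $K_\gamma$ contributes $q^{r-n_F(\gamma)}/(1-q)^{N+r}$. It follows that the left-hand side of eq.~(\ref{tutte}) is the same for all dualities.

We evaluate it for eq.~(\ref{main}) with $\eps_j^\pm=2^j$. Then $|x_j|<2^j$ if and only if $j$ is larger than every cut line $a$ with $c^a_j\neq0$. In other words, the Feynman propagators are the internally active edges of the tree. By Tutte's theorem \cite{Tutte}, $T_\Gamma(x,1)$ is the generating function of spanning trees by their number of internally active edges.

(iii) Consider the point $\zeta=(\sum_j\omega_j{\bf e}_j,\sum_jE_j\partial_j)$. It depends only on the $\omega_j$ and the external energies, which we now allow to be complex. In the basis belonging to $(\sigma,\alpha)$ it has the coordinates $\lambda_a=\omega_a$ and $\lambda_j^\pm=(\omega_j\pm E_j)/2$. Hence $4^rQ_{\sigma\alpha}$ is the product of the inverse coordinates. Choose
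\begin{equation}
 \mathrm{Re}\,\zeta=\frac12\sum_j\big(\eps_j^-w_j^++\eps_j^+w_j^-\big).
\end{equation}
Eq.~(\ref{exchange}) gives $\mathrm{Re}\,\lambda_a>0$ and
\begin{equation*}
 2\,\mathrm{Re}\,\lambda_j^+=\eps_j^-+x_j,\qquad 2\,\mathrm{Re}\,\lambda_j^-=\eps_j^+-x_j .
\end{equation*}
By eq.~(\ref{rule}), a coordinate has negative real part exactly when the corresponding factor in eq.~(\ref{substitution}) is $\theta-1$.

Now $\int dz\,\theta(z)e^{-\lambda z}=1/\lambda$ for $\mathrm{Re}\,\lambda>0$, and $\int dz\,(\theta(z)-1)e^{-\lambda z}=1/\lambda$ for $\mathrm{Re}\,\lambda<0$. Therefore $\int\Phi_\gamma\,e^{-\zeta\cdot(y,t)}\,d^Ny\,d^rt$ converges absolutely and equals a constant times $Q_{\sigma\alpha}$. The constant is the same for all $\gamma$, since all the bases generate $\Lambda$. As $\mathrm{Im}\,\zeta$ is arbitrary, uniqueness of the Fourier transform shows that $\sum S_\gamma\Phi_\gamma$ agrees almost everywhere with the corresponding sum for eq.~(\ref{main}). Thus $\Phi$ vanishes almost everywhere, and $S$ is a duality.
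\end{proof}

The combinatorial facts behind theorem~\ref{thm_consequences} are known for polytopes. Triangulations of Lawrence polytopes are described by spanning trees in \cite{Ding}, their lattice points are counted in \cite{Stapledon}, and half-open decompositions by a generic point are used in \cite{Koeppe,Kalman}. Theorem~\ref{thm_classification} is what turns them into statements about propagators.

By (i), eq.~(\ref{main}) has the smallest possible number of terms. The polynomial $T_\Gamma(x,1)$ is monic of degree $r$. So by (ii), every minimal duality contains exactly one tree made entirely of Feynman propagators. For $l\ge1$, no duality uses only Feynman propagators, and none uses only retarded and advanced ones.

By (iii), the weights of \cite{Runkel} and the cut structures of \cite{Capatti19} may be combined with eq.~(\ref{integer_rule}). At fixed spatial momenta we may instead choose $\eps_j^\pm=1/\omega_j$. At the poles $E_j=\pm\omega_j$, eq.~(\ref{old}) then reads $s_j=\omega_j(\eps_j^\pm\mp x_j)$, which is eq.~(\ref{rule}). The main theorem of \cite{Runkel} is recovered in this way.

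We illustrate eq.~(\ref{integer_rule}) with $\tau_j=2^j$. For a one-loop polygon, oriented cyclically and labelled starting from the root, it gives the telescoping form of Feynman's argument,
\begin{equation}
 F_1\cdots F_N=\sum_{a=1}^NA_1\cdots A_{a-1}\,W_a^+\,F_{a+1}\cdots F_N .
\end{equation}
At two loops, let edge $1$ run from $v_1$ to $v_0$, edge $2$ from $v_2$ to $v_0$, and edges $3$ and $4$ from $v_1$ to $v_2$. With these orientations the five spanning trees give
\begin{align}
 F_1F_2F_3F_4={}&R_1A_2W_3^+W_4^++R_1W_2^+F_3W_4^+\nonumber\\
 &+R_1W_2^+W_3^-A_4+W_1^-F_2F_3W_4^+\nonumber\\
 &+W_1^-F_2W_3^-A_4 .
\end{align}
This is easily checked by hand. The last four terms add up to $(F_1F_2-R_1A_2)(F_3F_4-R_3A_4)$. Here $R_3A_4=0$, and on the support of $R_1A_2$ we have $F_3F_4=W_3^+W_4^+$. The numbers of Feynman propagators are $0,1,0,2,1$, in agreement with $T_\Gamma(x,1)=x^2+2x+2$.

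We close with two applications. The first concerns time-dependent backgrounds. On a globally hyperbolic space-time, possibly with external fields, choose a time function and let $W^+(x',x)=\sum_nf_n(x')\overline{f_n(x)}$ and $W^-(x',x)=W^+(x,x')$, with a cutoff on the mode sum. Eq.~(\ref{main}) expresses the integrand of any $l$-loop graph through $|\cuts|$ connected trees, each with $l$ extra pairs of external mode functions. The bulk propagator of the cosmological wavefunction also has the form in eq.~(\ref{FRA}), and so does the propagator on a closed time path when time is read as the contour parameter. Eq.~(\ref{main}) therefore holds for these integrands at all loop orders. Convergence of the separate terms at infinite times has to be examined in each case.

The second concerns numerical integration. Once a root is chosen, for instance the vertex of a fixed external leg, eq.~(\ref{integer_rule}) depends only on the cut momenta flowing through a line. It can therefore be attached to the off-shell currents of a tree-level recursion, although the signs in eq.~(\ref{alpha}) still depend on the graph. For generic masses, theorem~\ref{thm_contour} then provides a separate contour for each tree.

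\end{document}
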